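\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\Bc}{\overline B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{The rate of convergence of the Walk on Spheres in an arbitrary domain}
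\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the expected number of steps that the Walk on Spheres needs to come within $\ve$ of the boundary, from above and from below, in every bounded domain in $\RR^d$. Both bounds are given by one local capacitary quantity, and they differ by a factor of at most $\log(1/\ve)$. In the plane a metric quantity reduces this factor to $\sqrt{\log(1/\ve)}$. We then show that a bi-Lipschitz map can change the rate by exactly these factors, so that no bi-Lipschitz invariant determines it more precisely.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{harmonic measure} of a bounded domain $\Om\subset\RR^d$ is the law of the point at which Brownian motion leaves $\Om$. Monte Carlo solvers for the Dirichlet problem work by sampling this point, and the usual way to do so is Muller's \emph{Walk on Spheres (WoS)} \cite{Mul}. The walk jumps repeatedly to a random point of a sphere around its current position, and stops when it is within $\ve$ of $\partial\Om$. Its cost is the number of jumps.

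This number is $O(\log 1/\ve)$ for convex domains, by Motoo \cite{Mot}, and under certain cone conditions, by Mikhailov \cite{Mik}. Tail bounds for a class of nearly convex domains are given in \cite{BCLPZ}. The strongest general result that we know is due to Binder and Braverman \cite{BB}. They call $\Om$ \emph{$\al$-thick} if, for $z\in\partial\Om$ and $r<1$, the $(d-\al)$-dimensional Hausdorff content of $B(z,r)\setminus\Om$ is at least a constant times $r^{d-\al}$. For such domains they bound the expected number of jumps by
\begin{equation}\label{eq:BB}
O(\log 1/\ve)\quad(\al<2),\qquad O(\log^2 1/\ve)\quad(\al=2),\qquad O\bigl((1/\ve)^{2-4/\al}\bigr)\quad(\al>2).
\end{equation}
They also show that the bounds are attained within each class, by domains that depend on $\ve$.

Thickness thus gives the worst rate in a class, but it need not give the rate in a particular domain. For the punctured ball in $\RR^3$, for instance, \eqref{eq:BB} yields $O(\ve^{-2/3})$, while the true rate is logarithmic. In this paper we drop the thickness assumption and obtain two-sided bounds for each individual domain. We also find exactly how closely the bi-Lipschitz geometry of a domain determines its rate.

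\subsection{The algorithm}

Let $d\ge2$, let $\Om\subset\RR^d$ be a bounded domain, and put $\de(x)=\dist(x,\RR^d\setminus\Om)$. Fix $0<\be\le1$. The WoS started at $X_0=x$ is the process
\[
X_{t+1}=X_t+r_t\theta_t,\qquad \be\,\de(X_t)\le r_t\le\de(X_t),
\]
where the $\theta_t$ are independent and uniform on the unit sphere. The radius $r_t$ may be selected by any rule that looks only at the past. This covers the walk of \cite{BB}, whose radii are at most a fixed proper fraction of $\de(X_t)$. It also covers Muller's original walk with maximal spheres, $r_t=\de(X_t)$.

Let $T$ be the first $t$ with $\de(X_t)\le\ve$. As in \cite{BB}, we take the worst starting point, and call
\[
N(\ve)=N_\Om(\ve)=\sup_{x\in\Om}\EE_xT
\]
the \emph{rate of convergence}. Throughout,
\[
R=\max\de,\qquad 0<\ve\le R/8,\qquad L=\log\frac{\diam\Om}{\ve},\qquad K=\{\de\le\ve\},\qquad D=\{\de>\ve\}.
\]
Note that $K$ contains the complement of $\Om$. Sums and maxima over $r$ and $s$ run over integer powers of $2$. Constants in $\lesssim$ and $\asymp$ depend only on $d$ and $\be$, unless we say otherwise.

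\subsection{Results}

Let $\capa(E,B)$ be the capacity of a compact set $E$ relative to a ball $B$. The capacity density of $K$ and its Wiener sum are
\[
\ka(y,s)=\frac{\capa\bigl(K\cap\Bc(y,s),B(y,2s)\bigr)}{\capa\bigl(\Bc(y,s),B(y,2s)\bigr)},\qquad W(y,r)=\sum_{s\le r}\ka(y,s).
\]

\begin{definition}
For $0<\ga\le2^{-d}$ let $F_\ga(r)=\{y\in D: W(y,r)\le\ga\}$. The \emph{load} of $\Om$ at scale $r$ is
\[
m_\ga(r)=\sup_{z\in\RR^d}\ r^{2-d}\int_{B(z,r)\cap F_\ga(r)}\frac{dy}{\de(y)^2}.
\]
We write $M(\ve)=\max_{\ve\le r\le\diam\Om}m_{2^{-d}}(r)$.
\end{definition}

Informally, $F_\ga(r)$ consists of the points from which the boundary is too thin to be hit within distance $r$. A thin boundary still forces short jumps, and the load counts the jumps needed to cross a ball of radius $r$ through such points. We shall also use the Hardy constant
\[
H(\ve)=\sup\Bigl\{\int u^2\de^{-2}\ :\ u\in H^1_0(D),\ \int|\nabla u|^2\le1\Bigr\}.
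\]

\begin{theorem}\label{thm:main}
For every bounded domain $\Om\subset\RR^d$, every rule for the radii, and every $0<\ga\le2^{-d}$,
\begin{equation}\label{eq:main}
\log\frac R\ve+\max_{\ve\le r\le\diam\Om}m_\ga(r)\ \lesssim\ N(\ve)\ \lesssim\ \frac1\ga\sum_{\ve\le r\le\diam\Om}m_\ga(r).
\end{equation}
Moreover, $M(\ve)\lesssim H(\ve)\lesssim N(\ve)\lesssim M(\ve)\,L$.
\end{theorem}

In the plane, capacity can be replaced by the size of the gaps in the complement. Put
\[
\ell(\ve)=1+\sup\bigl\{\log(b/a)\ :\ \ve\le a\le b,\ z\notin\Om,\ \{y:a<|y-z|<b\}\subset\Om\bigr\}.
\]

\begin{theorem}\label{thm:plane}
For every bounded planar domain,
\[
\log\frac R\ve+\ell(\ve)^2\ \lesssim\ N(\ve)\ \lesssim\ \ell(\ve)\,L .
\]
Moreover, $\ell(\ve)^2\lesssim H(\ve)$.
\end{theorem}

For a fixed domain the two sides differ by a factor $O(\log1/\ve)$ in Theorem \ref{thm:main}, and by a factor $O(\sqrt{\log 1/\ve})$ in Theorem \ref{thm:plane}. One would like a geometric formula with no gap at all. Our third theorem rules this out for every formula that is stable under bi-Lipschitz maps, and shows that both gaps have the right size. Put
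\[
\sigma=1\quad\text{if }d\ge3,\qquad\sigma=1/2\quad\text{if }d=2 .
\]

\begin{theorem}\label{thm:lip}
In the following statements $\ve$ is small, and the constants may depend on $\Om$ and $\Phi$.
\begin{enumerate}
\item For every bounded domain $\Om$ and every bi-Lipschitz homeomorphism $\Phi$ of $\RR^d$,
\[
N_\Om(\ve)\lesssim N_{\Phi(\Om)}(\ve)\,\log^\sigma(1/\ve).
\]
\item For every $d\ge2$ there are such $\Om$ and $\Phi$ with
\[
N_\Om(\ve)\asymp\log^{1+\sigma}(1/\ve),\qquad N_{\Phi(\Om)}(\ve)\asymp\log(1/\ve).
\]
\end{enumerate}
\end{theorem}

In particular, no bi-Lipschitz invariant condition is equivalent to logarithmic convergence. The exact order of $N(\ve)$ is given by a Green potential (Lemma \ref{lem:clock} below), which is not such an invariant.

We collect some consequences. Here the constants may depend on the domain.

\begin{corollary}\label{cor}
\begin{enumerate}
\item The rate $N(\ve)$ is polylogarithmic in $1/\ve$ if and only if $M(\ve)$ is. In every domain, $\log N(\ve)=\log M(\ve)+O(\log\log1/\ve)$.
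\item If $\Om$ satisfies Hardy's inequality $\int u^2\de^{-2}\le C\int|\nabla u|^2$ for $u\in C_c^\infty(\Om)$, then $N(\ve)\asymp\log1/\ve$.
\item The bounds \eqref{eq:BB} hold for all rules, including maximal spheres. For $\al>2$, every fixed $\al$-thick domain has $N(\ve)=o\bigl((1/\ve)^{2-4/\al}\bigr)$.
\item For $d\ge3$ and every $0<a<2-4/d$ there is a domain in $\RR^d$ with $N(\ve)\asymp\ve^{-a}$.
\end{enumerate}
\end{corollary}

The first two parts are immediate from Theorem \ref{thm:main}. The class in part (2) contains all domains that are $\al$-thick for some $\al<2$, by Ancona's theorem \cite{Anc}. It is strictly larger when $d\ge3$, since it contains the punctured ball.

Several ideas below come from other work. Testing balls in which the complement has small capacity follows Maz'ya and Shubin \cite{MS}, and the load resembles the Fefferman--Phong condition on a potential \cite{Fef}. Lemma \ref{lem:cap}(3) is, for $d\ge3$, essentially Theorem 1.2 of Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ}; see also Hara \cite{Hara}. Those two papers use it to prove Hardy inequalities with capacitary weights. The capacity estimate behind Theorem \ref{thm:plane} adapts Pommerenke's argument for uniformly perfect sets \cite{Pom}. The plan of Theorem \ref{thm:lip}(2) is to put delays on a tree and then move the harmonic measure away from them. Ding and Peres \cite{DP}, following Benjamini \cite{Ben}, used this plan for mixing times on graphs, where Hermon and Peres \cite{HP} obtained the optimal factor. Lattices of punctures were used to slow down the WoS in \cite{BB}.

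Section \ref{sec:bounds} reduces the problem to a Green potential and proves the general estimates. The reduction itself is justified in Section \ref{sec:clock}. Section \ref{sec:examples} contains the examples needed for Corollary \ref{cor}(4) and Theorem \ref{thm:lip}(2).

\section{Upper and lower bounds: Green potentials}\label{sec:bounds}

\subsection{Reduction to Brownian motion}

Let $Z$ be standard Brownian motion, and let $\tau$ be the first time it meets $K$. Let $G(x,y)$ be the Green function of $D$, normalized as the occupation density of $Z$ before $\tau$, and extended by zero. Near a point $y$, a jump of the WoS uses about $\de(y)^2$ units of Brownian time. This familiar heuristic leads to the quantity
\[
\GG=\sup_x\ \EE_x\int_0^\tau\frac{dt}{\de(Z_t)^2}=\sup_x\int_D\frac{G(x,y)}{\de(y)^2}\,dy .
\]

\begin{lemma}\label{lem:clock}
For every rule for the radii, $N(\ve)\asymp\GG$.
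\end{lemma}

The proof is in Section \ref{sec:clock}. The lemma shows that the order of $N(\ve)$ does not depend on the rule. With $r_t=\de(X_t)/2$, a jump divides $\de$ by at most $2$. Hence for every rule
\begin{equation}\label{eq:log}
N(\ve)\gtrsim\log(R/\ve).
\end{equation}

\subsection{Capacity and occupation time}

We use the following classical facts; see \cite{PS}. The Green function of $B(0,s)$ with pole at $0$ is $g_s(x)=c_d\int_{\min(|x|,s)}^st^{1-d}\,dt$. If $E$ is a compact subset of a ball $B$, then the probability of hitting $E$ before leaving $B$ is the Green potential $G_B\mu$ of a measure $\mu$ on $E$. With a suitable normalization, the mass of $\mu$ is $\capa(E,B)$. Finally, $\capa(E,B)\ge1/\sup G_B\nu$ for every probability measure $\nu$ on $E$.

\begin{lemma}\label{lem:cap}
Let $E\subset\Bc(y,s)$ be compact, and put $k(E)=s^{2-d}\capa(E,B(y,2s))$.
\begin{enumerate}
\item If $B(y,s)\subset B(z,s')$ and $s'\le\Lambda s$, then $\ka(y,s)\le C(d,\Lambda)\,\ka(z,s')$.
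\item If a probability measure $\nu$ on $E$ satisfies $\int_0^{4s}\nu(B(w,t))\,(s/t)^{d-2}\,\frac{dt}t\le I$ for all $w$, then $k(E)\gtrsim1/I$.
\item With probability $\gtrsim k(E)$, Brownian motion from $y$ meets $E$ by time $s^2$ and before leaving $B(y,2s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply a test function in $B(z,2s')$ by a cutoff adapted to $B(y,2s)$, and apply the Poincar\'e inequality. For (2), note that
\[
G_{B(y,2s)}\nu(w)\le\int g_{4s}(w-\xi)\,d\nu(\xi)\le c_ds^{2-d}I .
\]
For (3), let $h=G_{B(y,2s)}\mu$ be the hitting probability of $E$, and let $p_t$ be the Dirichlet heat kernel of $B(y,2s)$. By the Markov property, the probability in question is at least
\[
h(y)-\int p_{s^2}(y,w)h(w)\,dw=\int_0^{s^2}\!\!\int p_t(y,w)\,d\mu(w)\,dt .
\]
By positivity and scaling, $p_t(y,w)\gtrsim s^{-d}$ for $|w-y|\le s$ and $s^2/2\le t\le s^2$.
\end{proof}

The next lemma says that $Z$ cannot stay long where $K$ is dense.

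\begin{lemma}\label{lem:occ}
For all $x$ and all $s>0$, we have $\int G(x,z)\,\ka(z,s)\,dz\lesssim s^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cap}(3) gives $\ka(z,s)\lesssim\PP_z[\tau\le s^2]$. By the Markov property,
\[
\EE_x\int_0^\tau\PP_{Z_t}[\tau\le s^2]\,dt=\int_0^\infty\PP_x[t<\tau\le t+s^2]\,dt\le s^2.\qedhere
\]
\end{proof}

The domain $D$ is the union of $O(L)$ \emph{layers} $D_s=\{y\in D:s/2<\de(y)\le s\}$. If $S\subset D_s$ and $\ka(y,\Lambda s)\ge p$ for all $y\in S$, then Lemma \ref{lem:occ} gives
\begin{equation}\label{eq:layer}
\int_SG(x,y)\,\de(y)^{-2}\,dy\lesssim\Lambda^2/p .
\end{equation}
When $d\ge3$ we have $G(x,y)\lesssim|x-y|^{2-d}$, so for every Borel set $S\subset D_s$ also
\begin{equation}\label{eq:volume}
\int_SG(x,y)\,\de(y)^{-2}\,dy\lesssim|S|^{2/d}s^{-2}.
\end{equation}

\subsection{The upper bound in Theorem \ref{thm:main}}

Write $F=F_\ga$ and $m=m_\ga$. We distribute each $y\in D$ among the scales according to the growth of its Wiener sum. For dyadic $s$ let
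\[
w_s(y)=\frac{\min\{W(y,2s),\ga\}-\min\{W(y,s),\ga\}}\ga .
\]
We have $W(y,s)=0$ for small $s$. For $s\ge\diam\Om$ we have $\ka(y,s)=1$, because then $\partial B(y,s)\subset K$. Consequently, on $D$,
\begin{equation}\label{eq:weights}
\sum_sw_s=1,\qquad\sum_{s\ge r}w_s\le\one_{F(r)},\qquad w_s\le\ga^{-1}\ka(\cdot,2s)\,\one_{F(s)} .
\end{equation}

Start $Z$ at $y$ and apply the strong Markov property when it leaves $B(y,s')$. Since $G$ is symmetric, $G(x,y)$ is at most $g_{s'}(x-y)$ plus the mean of $G(x,\cdot)$ on $\partial B(y,s')$. Averaging over $s'<s$, we get
\begin{equation}\label{eq:mean}
G(x,y)\le g_s(x-y)+\frac1{|B(y,s)|}\int_{B(y,s)}G(x,z)\,dz .
\end{equation}
We multiply \eqref{eq:mean} by $w_s(y)\de(y)^{-2}$, integrate over $D$, and sum over $s$. The left side becomes $\int G(x,y)\de(y)^{-2}dy$.

For the first term on the right, use $g_s(x)\lesssim\sum_{r\le s}r^{2-d}\one_{\{|x|<r\}}$. By \eqref{eq:weights}, its total contribution is at most a constant times
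\[
\sum_rr^{2-d}\int_{B(x,r)\cap D}\ \sum_{s\ge r}w_s(y)\,\frac{dy}{\de(y)^2}\le\sum_rm(r).
\]
For the second term, Lemma \ref{lem:cap}(1) gives $\ka(y,2s)\lesssim\ka(z,4s)$ when $|y-z|<s$. By \eqref{eq:weights}, Fubini's theorem and Lemma \ref{lem:occ}, the contribution of scale $s$ is at most a constant times
\[
\frac1\ga\int G(x,z)\,\ka(z,4s)\Bigl(s^{-d}\int_{B(z,s)\cap F(s)}\frac{dy}{\de(y)^2}\Bigr)dz\le\frac{m(s)}{\ga s^2}\int G(x,z)\,\ka(z,4s)\,dz\lesssim\frac{m(s)}\ga .
\]
Thus $\GG\lesssim\ga^{-1}\sum_rm(r)$, with the sum taken over all dyadic $r$.

It remains to restrict the range of $r$. For $r\ge\diam\Om$ the set $F(r)$ is empty. For $r<\ve$ we have $m(r)\lesssim(r/\ve)^2$, so these terms add up to $O(1)$. For the dyadic $r\in[\ve,2\ve)$, choose $z$ with $\de(z)=4r$. Then $W(\cdot,r)=0$ on $B(z,r)$, and so
\begin{equation}\label{eq:one}
m(r)\gtrsim1 .
\end{equation}
This term absorbs the small scales. Lemma \ref{lem:clock} now gives the upper bound in \eqref{eq:main}, and hence $N(\ve)\lesssim M(\ve)L$.\qed

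\subsection{The lower bound in Theorem \ref{thm:main}}

\begin{claim}\label{cl:survive}
If $y\in F_\ga(r)$, then Brownian motion from $y$ reaches $\partial B(y,r)$ before time $\tau$ with probability at least $1/2$.
\end{claim}

\begin{proof}
Let $\rho_s$ be the exit time from $B(y,s)$. Let $\mu$ be the equilibrium measure of $K\cap\Bc(y,s)$ in $B(y,2s)$. With $e$ a unit vector, the mass of $\mu$ is $\ka(y,s)/g_{2s}(se)$. The point $Z_{\rho_{s/2}}$ is uniform on $\partial B(y,s/2)$, and the Green potential of this uniform measure in $B(y,2s)$ is at most $g_{2s}(se/2)$. Hence $Z$ meets $K$ during $[\rho_{s/2},\rho_s]$ with probability at most
\[
\ka(y,s)\,\frac{g_{2s}(se/2)}{g_{2s}(se)}=(2^{d-2}+1)\,\ka(y,s).
\]
Summing over $s\le r$ gives at most $(2^{d-2}+1)2^{-d}\le1/2$.
\end{proof}

Fix $z$ and $r$, and let $u(y)$ be the mean exit time of $Z$ from $D\cap B(z,2r)$. Then $u\in H^1_0(D)$ and $\int|\nabla u|^2=2\int u\lesssim r^{d+2}$. For $y\in B(z,r)\cap F_\ga(r)$, Claim \ref{cl:survive} gives
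\[
u(y)\ge\EE_y[\tau\wedge\rho_r]=\frac1d\,\EE_y|Z_{\tau\wedge\rho_r}-y|^2\ge\frac{r^2}{2d}.
\]
Using $u$ as a test function, we obtain $m_\ga(r)\lesssim H(\ve)$.

Next, $G$ is the kernel of $(-\Delta/2)^{-1}$ on $D$. Therefore $2H(\ve)$ is the norm on $L^2(D)$ of the operator with kernel $\de(x)^{-1}G(x,y)\de(y)^{-1}$. Schur's test with the function $1/\de$ bounds this norm by $\GG$. So
\[
m_\ga(r)\lesssim H(\ve)\le\GG\lesssim N(\ve).
\]
Together with \eqref{eq:log}, this completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Planar domains: proof of Theorem \ref{thm:plane}}

Write $\ell=\ell(\ve)$. Let $z,a,b$ be as in its definition, with $b>4a$. The annulus $2a<|y-z|<b/2$ lies in $D$, and $\de(y)\le|y-z|$ there. The test function
\[
\sin\Bigl(\pi\,\frac{\log(|y-z|/2a)}{\log(b/4a)}\Bigr)
\]
on this annulus shows that $H(\ve)\ge\pi^{-2}\log^2(b/4a)$. Also $H(\ve)\gtrsim1$ by \eqref{eq:one}. Thus $\ell^2\lesssim H(\ve)$, and the lower bound follows from Theorem \ref{thm:main}.

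For the upper bound, by \eqref{eq:layer} it suffices to prove $\ka(y,4s)\gtrsim1/\ell$ for $y\in D_s$. Put $b_j=s(e^{-\ell}/10)^j$, and let $n\ge0$ be the first index with $e^{-\ell}b_n<\ve$. We build a binary tree of points outside $\Om$. Its root is a boundary point nearest to $y$. A point $z$ of generation $j<n$ has two successors: $z$ itself, and a point $z'\notin\Om$ with
\[
10b_{j+1}=e^{-\ell}b_j<|z-z'|<b_j .
\]
Such a point exists by the definition of $\ell$.

The descendants of a point of generation $j$ stay within $2b_j$ of it. So two leaves with different ancestors in generation $j$ are at least $6b_j$ apart. The uniform measure on the leaves therefore gives mass at most $2^{-j}$ to every disc of radius $b_j$, for $0\le j\le n$.

Let $\nu$ be the convolution of this measure with the uniform measure on $B(0,\ve)$. It is carried by $K\cap\Bc(y,4s)$ and obeys the same bounds. It also satisfies $\nu(B(w,t))\le(t/\ve)^2$. Since $b_n<e^\ell\ve$,
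\[
\int_0^{16s}\nu(B(w,t))\,\frac{dt}t\le\frac12+\ell+\sum_{j<n}2^{-j}(\ell+\log10)+\log16\lesssim\ell .
\]
Lemma \ref{lem:cap}(2) finishes the proof.\qed

\subsection{Thick domains: proof of Corollary \ref{cor}(3)}

We may assume $\diam\Om\le1$. Constants now depend also on $\al$ and on the thickness constant. Let $y\in D_s$, and let $z$ be a nearest boundary point. Frostman's lemma gives a probability measure on $\Bc(z,s/2)\setminus\Om$ for which balls of radius $t$ have mass $\lesssim(t/s)^{d-\al}$. Its convolution $\nu$ with the uniform measure on $B(0,\ve)$ is carried by $K\cap\Bc(y,3s)$, and
\[
\nu(B(w,t))\lesssim(t/s)^{d-\al}\min\{1,(t/\ve)^\al\}.
\]
By Lemma \ref{lem:cap}(2),
\[
\frac1{\ka(y,3s)}\lesssim
\begin{cases}1,&\al<2,\\ \log(2s/\ve),&\al=2,\\ (s/\ve)^{\al-2},&\al>2.\end{cases}
\]
Summing \eqref{eq:layer} over the layers gives the first two bounds in \eqref{eq:BB}. If $\al>2$, then $d\ge3$, and we may also use \eqref{eq:volume}:
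\[
N(\ve)\lesssim\sum_{s>\ve}\min\bigl\{(s/\ve)^{\al-2},\ |D_s|^{2/d}s^{-2}\bigr\}.
\]
Use the first entry for $s\le\eta\,\ve^{1-2/\al}$ and the second for larger $s$. With $\eta=1$ this gives the third bound in \eqref{eq:BB}. For a fixed domain, $|D_s|\le|\{0<\de\le s\}|\to0$ as $s\to0$. So for each fixed $\eta>0$ the sum is at most $(C\eta^{\al-2}+o(1))\,\ve^{4/\al-2}$ as $\ve\to0$. Now let $\eta\to0$.\qed

\subsection{Bi-Lipschitz maps: proof of Theorem \ref{thm:lip}(1)}

We first check that $H(\ve/2)\lesssim H(\ve)$. Let $u\in H^1_0(\{\de>\ve/2\})$. Every ball $B(y,4\ve)$ with $\de(y)\le3\ve$ contains a ball of radius $\ve/2$ on which $u=0$. The Poincar\'e inequality and a covering with bounded overlap give
\[
\int_{\{\de\le3\ve\}}u^2\lesssim\ve^2\int|\nabla u|^2 .
\]
Let $\chi$ be a $(1/\ve)$-Lipschitz cutoff equal to $0$ on $\{\de\le2\ve\}$ and to $1$ on $\{\de\ge3\ve\}$. Applying the definition of $H(\ve)$ to $\chi u$ gives $\int u^2\de^{-2}\lesssim(1+H(\ve))\int|\nabla u|^2$. Since $H(\ve)\gtrsim1$, this proves the assertion.

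A bi-Lipschitz map changes $\de$, volume and Dirichlet integrals by bounded factors. Hence the quantity $J=H(\ve)+\log(1/\ve)$ has the same order for $\Om$ and for $\Phi(\Om)$. For either domain,
\[
J\lesssim N(\ve)\lesssim J\log^\sigma(1/\ve).
\]
For $d\ge3$ this is Theorem \ref{thm:main}. For $d=2$ the upper bound follows from Theorem \ref{thm:plane}, because $\ell L\lesssim\sqrt{H(\ve)}\,L\lesssim J\sqrt L$. The statement follows.\qed

\section{The walk and the Brownian clock}\label{sec:clock}

This section proves Lemma \ref{lem:clock}. We realize the WoS along $Z$: step $t$ is the piece of the path from $X_t$ until it leaves $B(X_t,r_t)$, and it ends at $X_{t+1}$. Put
\[
U(x)=\EE_x\int_0^\tau\de(Z_t)^{-2}\,dt ,
\]
so that $\GG=\sup U<\infty$. Since $\ve\le R/8$, we have $\GG\gtrsim1$ and $N(\ve)\ge1$.

\subsection{Bounding the number of steps}

The difficulty here is that $Z$ may meet $K$ in the middle of a step without stopping the walk. We show that this happens only $O(1)$ times on average.

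Suppose that $\theta_t$ makes an angle with cosine at least $3/4$ with the direction to a nearest boundary point. Then $\de(X_{t+1})^2\le(1-\be/2)\de(X_t)^2$. So from any position with $\de\le3\ve$, the walk stops within a bounded number of steps with probability $\gtrsim1$. It follows that
\[
V_1=\#\{t\le T:\de(X_t)\le3\ve\}
\]
has expectation $O(1)$.

Let $V_2$ be the number of steps $t<T$ during which $Z$ meets $K$. At the first such meeting within a step, $Z$ is at distance at most $\ve$ from the sphere $\partial B(X_t,r_t)$. Comparison with a tangent half-space shows that, with probability $\gtrsim1$, it reaches the sphere before moving by $2\ve$. In that case $\de(X_{t+1})\le3\ve$. Hence $\EE V_2\lesssim\EE V_1\lesssim1$.

If $\de(X_t)>3\ve$, the ball $B(X_t,\be\de(X_t)/2)$ lies in $D$. The expected integral of $\de(Z)^{-2}$ until the exit from this ball is at least some $c>0$. By the strong Markov property, on $\{t<T\}$,
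\[
U(X_t)\ge c\,\one_{\{\de(X_t)>3\ve\}}+\EE[U(X_{t+1})\mid\text{past}]-\GG\,\PP[\text{step $t$ meets }K\mid\text{past}].
\]
Summing over $t$ gives $c\,\EE\#\{t<T:\de(X_t)>3\ve\}\le\GG\,(1+\EE V_2)$. Adding $\EE V_1$, we get $N(\ve)\lesssim\GG$.

\subsection{Bounding the clock}

For $y\in\Om$ let $f(y)$ be the expected integral of $\de(Z)^{-2}$, starting at $y$, until the exit from $B(y,\de(y))$. Put $f=0$ outside $\Om$. The function $f$ can be infinite, since a maximal sphere may follow the boundary over a whole cap. The next lemma shows that this is rare. It is needed only to handle radii close to $\de(X_t)$.

\begin{lemma}\label{lem:sphere}
Let $x\in\Om$ and $\be\de(x)\le r\le\de(x)$. If $Y$ is uniform on $S=\partial B(x,r)$, then $\EE f(Y)\lesssim1$.
\end{lemma}

\begin{proof}
For $y\in\Om$ and a unit vector $\theta$, let $\xi(y,\theta)=\de(y+\de(y)\theta)/\de(y)\in[0,2]$. Since $\de$ is $1$-Lipschitz, for $0<u<1$ we have
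\[
\de(y+u\de(y)\theta)\ge\de(y)\max\{1-u,\ \xi(y,\theta)/2\}.
\]
Also $u^{d-1}g_1(u\theta)\le c_d(1-u)$. In polar coordinates, with $d\theta$ the uniform probability measure, this gives
\[
f(y)\lesssim\int\!\!\int_0^1\frac{(1-u)\,du\,d\theta}{\max\{1-u,\xi(y,\theta)/2\}^2}\lesssim1+\int\log\frac2{\xi(y,\theta)}\,d\theta .
\]
Fix $0<t<1/100$ and put $E_y=\{\theta:\xi(y,\theta)<t\}$, with $E_y=\emptyset$ for $y\notin\Om$. It suffices to prove $\EE|E_Y|\lesssim t^{1/8}$.

Take $y_0\in S\cap\Om$, put $\de_0=\de(y_0)$, and consider the cap $\Gamma=S\cap B(y_0,\sqrt t\,\de_0)$. Note that $\de_0\le2r/\be$. If $y,y'\in\Gamma$ and $\theta\in E_y$, then
\[
\de(y')\le|y+\de(y)\theta-y'|+t\de(y)\le\de(y)+\theta\cdot(y-y')+\frac{|y-y'|^2}{2\de(y)}+t\de(y).
\]
The last two terms are $O(t\de_0)$. If also $\theta\in E_{y'}$, we can exchange $y$ and $y'$, and obtain
\[
\bigl|\theta\cdot(y-y')-\de(y')+\de(y)\bigr|\lesssim t\de_0 .
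\]
A slab of width $w$ meets the unit sphere in measure $O(\sqrt w)$. Therefore
\[
|E_y\cap E_{y'}|\lesssim\bigl(t\de_0/|y-y'|\bigr)^{1/2}.
\]
The cap has dimension $d-1\ge1$, so the mean of $|y-y'|^{-1/2}$ over $\Gamma\times\Gamma$ is $O\bigl((\sqrt t\,\de_0)^{-1/2}\bigr)$. By the Cauchy--Schwarz inequality in $\theta$,
\[
\Bigl(\frac1{|\Gamma|}\int_\Gamma|E_y|\,dy\Bigr)^2\le\frac1{|\Gamma|^2}\int_\Gamma\!\int_\Gamma|E_y\cap E_{y'}|\,dy\,dy'\lesssim t^{1/4}.
\]
By Besicovitch's theorem, $S\cap\Om$ can be covered by such caps with bounded overlap. This gives $\EE|E_Y|\lesssim t^{1/8}$.
\end{proof}

The time $\tau$ comes no later than the end of the last step of the walk. Step $t$ contributes at most $f(X_t)$ to the conditional expectation of the integral. So by Lemma \ref{lem:sphere}, for $x\in D$,
\[
U(x)\le f(x)+\sum_{t\ge1}\EE_x\bigl[\one_{\{t-1<T\}}f(X_t)\bigr]\le f(x)+C\,N(\ve).
\]
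The same bound is trivial for $x\notin D$. To remove $f(x)$, fix $x_0\in D$ and let $Y$ be uniform on $\partial B(x_0,\de(x_0)/2)$. The strong Markov property gives $U(x_0)\le1+\EE U(Y)$. Applying Lemma \ref{lem:sphere} once more, with $\be=1/2$, we get $U(x_0)\lesssim1+N(\ve)$. Thus $\GG\lesssim N(\ve)$, and Lemma \ref{lem:clock} is proved.\qed

\section{Sharpness: examples}\label{sec:examples}

In this section $\ve$ is small and the constants may depend on the example. In particular $L\asymp\log(1/\ve)$.

\subsection{Exact power rates: proof of Corollary \ref{cor}(4)}

Let $d\ge3$ and $b>1$. Put $\Om=B(0,1)\setminus P$, where
\[
P=\{0\}\cup\bigcup_{\rho\le1/2\text{ dyadic}}\{x\in\rho^b\ZZ^d:\rho/2\le|x|\le\rho\}.
\]
We show that $N(\ve)\asymp\ve^{-a}$ with $a=2(b-1)(d-2)/(bd-2)$. As $b$ varies, $a$ takes every value in $(0,2-4/d)$.

Points of $D_s$ within $s$ of the unit sphere have $\ka(y,3s)\gtrsim1$. By \eqref{eq:layer}, they contribute $O(L)$ to $\GG$ in total. The other points of $D_s$ are within $s$ of $P$, so they have $\ka(y,3s)\gtrsim(\ve/s)^{d-2}$. Their volume is $O(s^{d/b})$. Indeed, the shells with $\rho^b\le s$ lie in $\Bc(0,s^{1/b})$, and the remaining shells contain $O(s^{d/b-d})$ points. By \eqref{eq:layer} and \eqref{eq:volume},
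\[
N(\ve)\lesssim L+\sum_s\min\{(s/\ve)^{d-2},\ s^{2/b-2}\}\lesssim\ve^{-a}.
\]

For the lower bound, let $A$ be a large constant and choose a dyadic $\rho$ with $\rho^{bd-2}\asymp A\ve^{d-2}$. Put $h=\rho^b$ and $r=\rho/16$, so that $\ve=o(h)$ and $h=o(r)$. Take $|z|=3\rho/4$. On a fixed fraction of $B(z,r)$ we have $h/4\le\de(y)\lesssim h$. For these $y$, $\ka(y,s)=0$ when $s<h/8$. By subadditivity of capacity,
\[
\ka(y,s)\lesssim(s/h)^d(\ve/s)^{d-2}\qquad(h/8\le s\le r).
\]
Hence $W(y,r)\lesssim\rho^2\ve^{d-2}h^{-d}\asymp1/A$, and $W(y,r)\le2^{-d}$ once $A$ is large. Theorem \ref{thm:main} gives $N(\ve)\gtrsim(r/h)^2\asymp\ve^{-a}$.\qed

\subsection{Two bi-Lipschitz equivalent domains}

We turn to Theorem \ref{thm:lip}(2). We shall attach \emph{traps} to some of the cubes of a Cantor set. In $\Om$ the traps sit on the branches that Brownian motion usually follows. The map $\Phi$ moves them to branches that it rarely follows.

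\subsubsection*{The Cantor set}
Let $Q=[0,1]^d$, and call $[1/3,2/3]^d$ its \emph{core}. Let $k$ be a large integer, and divide the core into $k^d$ equal cells, indexed by \emph{letters} $i$. Let $Q_i$ be the cube concentric with the $i$-th cell, of side $\la=1/(9k)$. Iteration gives a cube $Q_v$ of side $a_v$ for each word $v$, and a self-similar Cantor set $C_v\subset Q_v$. For a cube or a ball, multiplication by a number denotes the concentric dilate.

The natural probability measure on $C_\emptyset$ gives mass $O(t^{d-1})$ to balls of radius $t$, uniformly in large $k$. Indeed, if $\la^{n+1}\le t<\la^n$, such a ball meets $O((t/\la^{n+1})^d)$ cubes of generation $n+1$. Its mass is therefore $O(9^{dn}t^d)$, and $9^{dn}\le1/t$ once $\la\le9^{-d}$. By Lemma \ref{lem:cap}(2) and (3), there are $p\in(0,1)$ and $\Lambda$, depending only on $d$, such that
\begin{equation}\label{eq:hit}
\PP_x[Z\text{ meets $C_v$ before moving by }\Lambda a_v]\ge p\qquad(x\in3Q_v).
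\end{equation}

Fix $b=b(d)>0$ so that, for all large $k$, more than half of the cells are at distance at least $b$ from the boundary of the core. Call their letters \emph{inner}, and the other letters \emph{outer}. Choose a permutation $\pi$ of the letters that takes every outer letter to an inner one.

To reach an inner cell from $\partial Q$, the path must cross at least $ck$ concentric cubical shells of width $2\Lambda\la$ inside the core. On entering each shell it is in some cell $3Q_i$, so \eqref{eq:hit} applies. Hence it reaches an inner cell before meeting $C_\emptyset$ with probability at most $\eta=e^{-c'k}$, where $c'$ depends only on $d$. We fix $k$ so large that $\Lambda\la<1/100$ and $(k^d+1)\eta^{1/2}\le1/6$.

In the plane we use one more letter $*$, which counts as inner and is fixed by $\pi$. Let $|w|$ be the length of a word $w$, and let $j(w)$ be the number of its inner letters. Then
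\begin{equation}\label{eq:rare}
\sum_{|w|=n,\ j(w)\ge n/2}\eta^{j(w)}\le6^{-n}.
\end{equation}
Call a word $v$ \emph{exposed} if every suffix $w$ of $v$, including $v$ itself, has $j(w)\le|w|/2$.

\subsubsection*{The traps}
Let $U$ be the closed ball of radius $1/12$ centered at $(1/6,\dots,1/6)$, and let $U_v$ be its copy in $Q_v$. With a large constant $n_0$, put
\[
n_v=n_0+\log(1/a_v),\qquad\om_v=n_v^\sigma .
\]
Each exposed word $v$ receives a trap $A_v$, as follows.
\begin{itemize}
\item If $d\ge3$, put $A_v=U_v$. Take the cubic lattice of mesh $a_v/\sqrt{\om_v}$ through the center of $U_v$, and let $P_v$ be the set of its points in $\frac12U_v$.
\item If $d=2$, give $Q_v$ an additional child $Q_{v*}$, concentric with $U_v$, of side $a_ve^{-\om_v}$. Put $A_v=U_v\setminus Q_{v*}$. The construction continues inside $Q_{v*}$ as in any other cube.
\end{itemize}
The sets $C_v$ are still formed without the additional children, so \eqref{eq:hit} holds for all cubes. From now on we consider only words that name a cube.

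Let $E$ consist of the points that lie in infinitely many cubes, together with all the sets $P_v$. It is compact and totally disconnected. Put $\Om=B\setminus E$, where $B$ is a ball containing the $(\Lambda+2)$-neighborhood of $Q$. For large $n_0$ the following hold:
\begin{itemize}
\item the traps are disjoint, and $\om_{vi}\le2\om_v$ for every child $vi$ of $v$;
\item every point of $E\cap3Q_v$ lies in $Q_v$, at distance at least $a_v/12$ from $\partial Q_v$.
\end{itemize}

\subsubsection*{The map}
Since $d\ge2$, there is a diffeomorphism $\psi$ of $Q$ that is the identity outside the core and translates each $Q_i$ onto $Q_{\pi(i)}$. To obtain it, shrink the cubes, move them around one another to their new positions, and expand them again.

Let $\pi$ act on words letter by letter, and let $S_v$ be the homothety of $Q$ onto $Q_v$. Define $\Phi$ to be the identity outside $Q$, and to be $S_{\pi(v)}\circ\psi\circ S_v^{-1}$ on $Q_v$ minus its children. Note that $a_{\pi(v)}=a_v$.

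If we stop after $n$ generations and use translations on the cubes of generation $n$, we get a homeomorphism with the same bi-Lipschitz constant as $\psi$. These homeomorphisms converge uniformly, so $\Phi$ extends to a bi-Lipschitz homeomorphism of $\RR^d$. It translates each $U_v$. Thus $\Om'=\Phi(\Om)$ is given by the same construction as $\Om$, except that its traps are attached to the words $\pi(v)$ with $v$ exposed.

\subsubsection*{Hitting probabilities}
In either domain, fix a starting point $x$, and let $h(v)$ be the probability that $Z$ meets $Q_v$ by time $\tau$.

\begin{claim}\label{cl:h}
If $n_0$ is large and $x$ is not in the interior of $Q_v$, then
\[
h(v*)\lesssim h(v)/\om_v\qquad\text{and}\qquad h(vw)\le\eta^{j(w)}h(v).
\]
\end{claim}

\begin{proof}
The first bound concerns $d=2$. Let $q$ be the supremum, over starting points outside the interior of $\frac12U_v$, of the probability of meeting $Q_{v*}$ before $C_v$. From $\partial(\frac12U_v)$, the path meets $Q_{v*}$ before $\partial U_v$ with probability $O(1/\om_v)$. From $\partial U_v$, it meets $C_v$ before $\frac12U_v$ with probability at least some $c>0$: it can first go to an ordinary child, and then \eqref{eq:hit} applies. So $q\le C/\om_v+(1-c)q$, with $c$ and $C$ independent of $n_0$.

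This proves the first bound, and gives $q\le\eta$ for large $n_0$. The second bound follows by applying the strong Markov property one letter at a time.
\end{proof}

\subsection{The fast domain}

We prove that $\GG\lesssim L$ for $\Om'$, in three steps.

\begin{claim}\label{cl:outside}
The points outside the traps contribute $O(L)$ to $\GG$.
\end{claim}

\begin{proof}
Let $y\in D_s$ lie in no trap. If $y\in Q$, let $Q_v$ be the smallest cube containing it. Then $\de(y)\asymp a_v$, and $C_v$ is within $O(a_v)$ of $y$. If $y\notin Q$, then either $\de(y)\asymp1$ or the nearest boundary point is on $\partial B$. In all cases $\ka(y,\Lambda's)\gtrsim1$ for a suitable constant $\Lambda'$. Now sum \eqref{eq:layer} over the layers.
\end{proof}

\begin{claim}\label{cl:trap}
For every trap and every point $z$, we have $\int_{A_v}G(z,y)\de(y)^{-2}dy\lesssim L$.
\end{claim}

\begin{proof}
We may assume that $A_v$ meets $D$. Then $a_v\gtrsim\ve$, so $n_v\lesssim L$.

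Let $d=2$. The trap meets $O(\om_v)$ layers, and each of its points $y$ is within $O(\de(y))$ of $C_{v*}$. Lemma \ref{lem:cap}(2), applied to the natural measure on $C_{v*}$, gives $\ka(y,\Lambda's)\gtrsim1/\om_v$ on $A_v\cap D_s$. By \eqref{eq:layer}, the integral is $O(\om_v^2)=O(L)$.

Let $d\ge3$, and let $\zeta=a_v/\sqrt{\om_v}$ be the mesh. On $A_v\cap D$,
\[
\de(y)^{-2}\lesssim\zeta^{-2}+\sum_{q\in P_v}|y-q|^{-2}\,\one_{\{\ve<|y-q|<\zeta/4\}} .
\]
We integrate against $|z-y|^{2-d}$. The first term gives $O(a_v^2/\zeta^2)=O(\om_v)$. A point $q$ with $|z-q|\ge\zeta/2$ gives
\[
O\Bigl(\zeta^{-2}\int_{B(q,\zeta/4)}|z-y|^{2-d}\,dy\Bigr),
\]
and these terms also add up to $O(\om_v)$. At most one point $q$ remains. Each dyadic shell around it gives $O(1)$, for a total of $O(L)$. Since $\om_v=n_v\lesssim L$, the claim follows.
\end{proof}

\begin{claim}\label{cl:few}
In $\Om'$, from any $x\in D$, the expected number of traps that $Z$ meets by time $\tau$ is $O(1)$.
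\end{claim}

\begin{proof}
If a word carries a trap in $\Om'$, then each of its suffixes $w$ has $j(w)\ge|w|/2$, by the choice of $\pi$. For $x\notin Q$ the claim now follows from Claim \ref{cl:h} and \eqref{eq:rare}.

Otherwise, let $Q=Q_{v_0}\supset\dots\supset Q_{v_n}$ be all the cubes containing $x$. By \eqref{eq:hit}, a path starting in a child of a cube meets $E$ before reaching the boundary of that cube with probability at least $p$. So for $l<n$, the path leaves $Q_{v_{l+1}}$ by time $\tau$ with probability at most $(1-p)^{n-l-1}$.

Each word with a trap is either some $v_l$, or has the form $v_l\,i\,w$ with $x\notin Q_{v_li}$. In the first case its trap is met with probability at most $(1-p)^{n-l-1}$. In the second case the probability is at most $(1-p)^{n-l-1}\eta^{j(w)}$, by Claim \ref{cl:h}, and $j(w)\ge|w|/2$. Both bounds also hold for $l=n$. Summing over $w$ with \eqref{eq:rare}, then over $i$ and $l$, gives $O(1)$.
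\end{proof}

We apply the strong Markov property at the first visit to each trap. The three claims then give $\GG\lesssim L$. By Lemma \ref{lem:clock} and \eqref{eq:log},
\begin{equation}\label{eq:fast}
N_{\Om'}(\ve)\asymp\log(1/\ve).
\end{equation}

\subsection{The slow domain}

We now work in $\Om$, starting from a point $x\in\partial Q$. Let
\[
\VV=\{v:a_v\ge\ve^{1/(2d)}\}.
\]
This family is closed under taking prefixes, and it has $O(L\ve^{-1/2})$ elements. Every child $w$ of a word in $\VV$ has $a_w/\ve\to\infty$, uniformly as $\ve\to0$. For the letter $*$ this holds because $\om_v=O(\sqrt L)$ in the plane.

\begin{claim}\label{cl:delay}
If $v\in\VV$ is exposed, then $\int_{A_v}G(x,y)\de(y)^{-2}dy\gtrsim\om_vh(v)$.
\end{claim}

\begin{proof}
By the strong Markov property, it suffices to prove the bound $\gtrsim\om_v$ for a path starting on $\partial Q_v$. Let $O_v$ be the interior of $2Q_v$ with the core of $Q_v$ removed. The set $K\cap O_v$ lies in the $\ve$-neighborhood of $P_v$ if $d\ge3$, and in $Q_{v*}$ if $d=2$.

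Let $d\ge3$. With probability $\gtrsim1$, the path spends time $\gtrsim a_v^2$ in $\frac12U_v$ before leaving $O_v$. The probability that it ever comes within $\ve$ of $P_v$ is $O\bigl(\om_v^{d/2}(\ve/a_v)^{d-2}\bigr)=o(1)$. Since $\de^{-2}\gtrsim\om_v/a_v^2$ on $\frac12U_v$, the bound follows.

Let $d=2$, and let $z$ be the center of $U_v$. With probability $\gtrsim1$, the path reaches $\partial(\frac12U_v)$ before leaving $O_v$. The annulus $a_{v*}<|y-z|<a_v/12$ lies in $A_v\cap D$, and $\de(y)\le2|y-z|$ there. The process $\log|Z-z|$ is a linear Brownian motion run with the clock $\int|Z-z|^{-2}dt$. Starting from $\partial(\frac12U_v)$, the expected value of this clock at the exit from the annulus is therefore $(\om_v-\log24)\log2\gtrsim\om_v$.
\end{proof}

\begin{claim}\label{cl:half}
The exposed words carry at least half of the sum $\Sigma=\sum_{v\in\VV}\om_vh(v)$.
\end{claim}

\begin{proof}
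A word $v\in\VV$ that is not exposed has the form $v'w$, where $v'\in\VV$, $|w|\ge1$ and $j(w)>|w|/2$. By Claim \ref{cl:h},
\[
\om_vh(v)\le2^{|w|}\eta^{j(w)}\om_{v'}h(v').
\]
By \eqref{eq:rare}, these terms add up to at most $\Sigma\sum_{n\ge1}3^{-n}=\Sigma/2$.
\end{proof}

\begin{claim}\label{cl:deep}
We have $\Sigma\gtrsim L^{1+\sigma}$.
\end{claim}

\begin{proof}
By \eqref{eq:hit}, with probability at least $p$ the point $Z_\tau$ is within $\ve$ of $E$. When $d\ge3$, the sets $P_v$ with $v\in\VV$ contain $O(L^{1+d/2}\ve^{-1/2})$ points in all. Each of them is at distance at least $1/12$ from $x$, so the path comes within $\ve$ of it with probability $O(\ve^{d-2})$. The total probability is $o(1)$.

Every other point of $E$ lies in a cube $Q_w$ such that $w\notin\VV$ and the parent of $w$ is in $\VV$. Such a point is at distance at least $a_w/12>\ve$ from $\partial Q_w$. Hence, with probability at least $p/2$, the path meets one of these cubes $Q_w$ by time $\tau$. On this event it also meets $Q_v$ for every prefix $v$ of $w$.

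Along these prefixes, $n_v^{1+\sigma}$ grows from $n_0^{1+\sigma}$ to at least $cL^{1+\sigma}$. Appending an ordinary letter to $v$ raises $n_v$ by $\log(1/\la)$, and so raises $n_v^{1+\sigma}$ by $O(\om_v)$. Appending $*$ raises $n_v$ by $\om_v$, and so raises $n_v^{1+\sigma}$ by $O(\om_v^2)$. Put $h(v*)=0$ if there is no cube $Q_{v*}$. Taking expectations and using Claim \ref{cl:h}, we get
\[
L^{1+\sigma}\lesssim\sum_{v\in\VV}\bigl(\om_vh(v)+\om_v^2h(v*)\bigr)\lesssim\Sigma.\qedhere
\]
\end{proof}

The traps are disjoint, so Claims \ref{cl:delay}, \ref{cl:half} and \ref{cl:deep} give $\GG\gtrsim L^{1+\sigma}$ for $\Om$. By Lemma \ref{lem:clock}, $N_\Om(\ve)\gtrsim\log^{1+\sigma}(1/\ve)$. The reverse inequality follows from \eqref{eq:fast} and Theorem \ref{thm:lip}(1). This completes the proof of Theorem \ref{thm:lip}.\qed

\end{document}
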